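\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\tri}{{\mathfrak t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{{\mathbf e}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\vol}{\operatorname{vol}}

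\title[Lebesgue constants of polytopes]{Lebesgue Constants of Polytopes: Flags and lattice-free boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lebesgue constant of a polytope is the $L^1$ norm of the generating
function of its lattice points. For the dilations $t\p$ of a convex polytope
$\p\subset\R^d$, it is known to have order $(\log t)^d$. We determine its
asymptotic behavior for every convex polytope, rational or not, uniformly over
affine images. The main term is a sum over the flags of $\p$, in which each flag
is weighted by the volume of a set of lattice-free boxes. It follows that the
quotient by $(\log t)^d$ converges for almost every rotation of $\p$, to
$d^d/d!$ times the constant of the rational case, and that it converges whenever
the facet normals are algebraic. For polygons, we characterize convergence by
the irrationality exponents of the slopes. The method comes from the Fourier
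analysis of generating functions with respect to a shift, due to Baldoni,
Berline, De Loera, K\"oppe and Vergne.
\end{abstract}

\maketitle

\section{Introduction}

Let $\p$ be a convex polytope with non-empty interior in $V=\R^d$, and write
$\e(r)=\exp(2i\pi r)$. We consider the continuous and the discrete generating
functions
$$
I(\p)(\xi)=\int_\p \e(\la\xi,x\ra)\dd x,\qquad
S(\p)(\xi)=\sum_{k\in\p\cap\Z^d}\e(\la\xi,k\ra).
$$
The second one is the Dirichlet kernel of the partial Fourier sum with
frequencies in $\p$. The norm of this partial sum operator on the continuous
functions on $\T^d=V/\Z^d$ is the \emph{Lebesgue constant}
$$
\CL(\p)=\int_{\T^d}|S(\p)(\xi)|\dd\xi .
$$
The problem solved in this article is to find the asymptotic behavior of
$\CL(t\p)$ as $t\to\infty$.

\subsection{Polyhedral Lebesgue constants}

For an interval, $\CL(t\p)\sim\frac4{\pi^2}\log t$ by a classical theorem of
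Fej\'er. In dimension $d$, the order of magnitude is $(\log t)^d$
\cite{Bel,Bai,Pod82}; upper bounds which are uniform in the polytope were given
by Kolomoitsev and Lomako \cite{KLo}. The leading constant was computed for a
rhombus by Daugavet \cite{Dau} and for rational polytopes by Skopina \cite{Sko}.
We refer to \cite{Lif} for a survey.

Irrational facets give rise to additional terms of the same order. In the plane,
Podkorytov \cite{Pod86} showed that a side of slope $\alpha$ brings in the
quantity
\begin{equation}\label{eq:J}
J_N(\alpha)=\int_0^1\Bigl|\sum_{k=0}^N\{\alpha k\}\,\e(kx)\Bigr|\dd x ,
\end{equation}
where $\{\cdot\}$ is the fractional part. Nazarov and Podkorytov \cite{NP} proved
that $J_N(\alpha)/(\log N)^2$ has no limit if the irrationality exponent of
$\alpha$ exceeds~$2$, and that its lower and upper limits are equal to two
positive constants for almost all $\alpha$. In higher dimension, Kolomoitsev and
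Liflyand \cite{KLi} obtained an asymptotic formula for right-angled simplices, in
which norms of the type \eqref{eq:J} remain unevaluated.

This leaves the question whether $\CL(t\p)/(\log t)^d$ converges for a typical
polytope, and to what value. To our knowledge, the limit has not been determined
for any polytope with an irrational facet, and it was not known whether the two
constants of \cite{NP} agree.

\subsection{Shifted polytopes and the Poisson formula}

Baldoni, Berline, De Loera, K\"oppe and Vergne \cite{BBDKV} study the generating
function of a shifted rational cone through its Fourier series in the shift $s$.
For a polytope, their expansion takes the form
\begin{equation}\label{eq:poisson-intro}
\e(-\la\xi,s\ra)\,S(s+\p)(\xi)=\sum_{\gamma\in\Z^d}\e(\la\gamma,s\ra)\,I(\p)(\xi+\gamma)
\end{equation}
in the $L^2$ sense. They then apply Stokes' formula along the faces, and the
position of $\gamma$ relative to the faces tells them which terms matter at a
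given order in $\xi$.

We follow the same plan, but we measure orders by powers of $\log t$ in the $L^1$
norm. The Poisson formula is a traditional tool for Lebesgue constants
\cite{Lif}. The point here is to identify all the terms of
\eqref{eq:poisson-intro} which contribute, and to prove that their norms add up.

Dimension one shows the mechanism. For $\p=[0,1]$ we have
$|I(\p)(\eta)|=|1-\e(\eta)|/(2\pi|\eta|)$, and the numerator has mean value
$4/\pi$. After rescaling, \eqref{eq:poisson-intro} for $t\p$ folds this function
modulo $t\Z$. The frequencies $1<|\eta|<t/2$ remain distinct, and they yield
$\frac1\pi\cdot\frac4\pi\cdot\log t$. In higher dimension, a long and thin box of
frequencies can wind many times around the torus without meeting itself. Such
boxes account for the additional terms.

\subsection{First contribution: An asymptotic formula for all polytopes}

A flag of faces of $\p$ determines a flag $\Phi$ of linear subspaces, and hence
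an orthonormal basis $u_1,\dots,u_d$. We attach two numbers to $\Phi$. The first
one, $M_\Phi$, is the mean modulus of a signed sum of exponentials indexed by
vertices; it equals $4/\pi$ for a simplex. The second one depends on a matrix
$A\in GL(V)$. It is the volume $\CV_\Phi(A)$ of the set of
$0<\sigma_1<\dots<\sigma_d$ for which the box
$$
\{\,\eta: |\la\eta,u_j\ra|\le e^{\sigma_j},\ j=1,\dots,d\,\}
$$
contains no non-zero point of the lattice $A^T\Z^d$. We prove
(Theorem~\ref{th:main}) that
$$
\CL(s+A\p)=\frac1{\pi^d}\sum_\Phi M_\Phi\,\CV_\Phi(A)+o\bigl((\log t)^d\bigr),
$$
\emph{uniformly for $s\in V$ and $\|A\|\le t$}. There is no arithmetic
hypothesis. For a large class of polytopes, including all simplices and
parallelepipeds, the error is $O((\log t)^{d-1}\log\log t)$.

\subsection{Second contribution: Existence and value of the limit}

Let $d\ge2$ and $\kappa(\p)=(\pi^dd!)^{-1}\sum_\Phi M_\Phi$. We show
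(Theorem~\ref{th:dilation}) that all limit points of $\CL(t\p)/(\log t)^d$ lie
between $\kappa(\p)$ and $\frac{d^d}{d!}\kappa(\p)$, and we characterize
convergence to each of these bounds. \emph{The lower bound is the limit exactly
when all facets are rational. The upper bound is the limit for almost every
rotation of $\p$.} The limit also exists for every polytope with algebraic facet
normals.

For a polygon, \emph{the limit exists if and only if each slope is rational or
has irrationality exponent $2$} (Theorem~\ref{th:polygon}). We also evaluate
$J_N(\alpha)$ for every $\alpha$ (Corollary~\ref{cor:J}). In particular, the two
constants of Nazarov and Podkorytov are both equal to $2/\pi^3$ in the
normalization \eqref{eq:J}.

\section{Flags and lattice-free boxes}

\subsection{Notations}

We identify $V$ with its dual by the standard scalar product. Polytopes are
compact and convex. We write $[E]$ for the indicator function of a set $E$, and
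$\one=(1,\dots,1)$. For a face $\f$, the linear space parallel to $\f$ is
$\lin(\f)$, and $I(\f)$ is defined with the Euclidean measure on the affine span
of $\f$. The length of the orthogonal projection of $\eta$ on a subspace $U$ is
$|\eta|_U$, and $|\eta|_\f=|\eta|_{\lin(\f)}$.

For a function $\phi$ with bounded support, we define $I(\phi)$, $S(\phi)$ and
$\CL(\phi)$ as in the introduction, with $\phi$ in place of $[\p]$.

The polytope $\p$ is fixed and has dimension $d$. Unless stated otherwise, the
constants in $O$, $\lesssim$ and $\asymp$ depend only on $\p$. The parameter $t$
is large, $s\in V$ is arbitrary, and $A\in GL(V)$ has operator norm at most $t$.
We set
$$
\lambda=\log t,\qquad g=2d\log\lambda,\qquad \Gamma=A^T\Z^d .
$$

\subsection{The continuous generating function along a flag}

A \emph{flag of faces} is a chain $F=(\f_0\subset\f_1\subset\dots\subset\f_d=\p)$
with $\dim\f_j=j$. Its \emph{direction} is $\Phi=(V_1,\dots,V_d)$, where
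$V_j=\lin(\f_j)$. The letter $\Phi$ always runs over the finite set of these
directions. For each $\Phi$, we fix an orthonormal basis $u_1,\dots,u_d$ such that
$u_1,\dots,u_j$ span $V_j$, and we write $\eta_j=\la\eta,u_j\ra$.

Let $\nu_j\in V_j$ be the outer unit normal of $\f_{j-1}$ in $\f_j$. Then
$\nu_j=\epsilon_ju_j$ with $\epsilon_j=\pm1$. Put
$\epsilon(F)=\epsilon_1\cdots\epsilon_d$.

\begin{definition}
Let
$$
H_\Phi(\eta)=\sum_{F\text{ of direction }\Phi}\epsilon(F)\,\e(\la\eta,\f_0\ra),
$$
and let $M_\Phi$ be the mean value on $V$ of the almost periodic function
$|H_\Phi|$. We say that $\p$ is of \emph{periodic type} if, for each $\Phi$, the
differences of the vertices occurring in $H_\Phi$ generate a discrete subgroup
of~$V$.
\end{definition}

A flag of faces is determined by its vertex and its direction. So the
coefficients of $H_\Phi$ are $\pm1$, and $M_\Phi\ge1$. If $\p$ is of periodic
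type, $|H_\Phi|$ is periodic with respect to a lattice of rank $d$.

\begin{example}\label{ex:basic}
A simplex has $(d+1)!/2$ directions. Each $H_\Phi$ has two terms, given by the
ends of an edge, so $M_\Phi=4/\pi$. A parallelepiped with edge vectors
$v_1,\dots,v_d$ has $d!$ directions, with
$|H_\Phi(\eta)|=\prod_j|1-\e(\la\eta,v_j\ra)|$ and $M_\Phi=(4/\pi)^d$. Both are of
periodic type, and so is every polytope with rational vertices.
\end{example}

For $R\ge2$, consider the cone
$$
C_\Phi(R)=\{\,\eta:\ \eta_1\ne0,\ |\eta_{j+1}|\ge R|\eta_j|\text{ for }1\le j<d\,\}.
$$
The next lemma rests on the Stokes recursion of \cite{Bar}, which is also used in
\cite{BBDKV}. Flag expansions of this kind appear in \cite{Skr} and \cite{LL}.

\begin{lemma}\label{lem:stokes}
For $R$ large enough, the cones $C_\Phi(R)$ are pairwise disjoint, and
$$
I(\p)(\eta)=\frac{H_\Phi(\eta)+O(1/R)}{(2i\pi)^d\,\eta_1\cdots\eta_d}
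\qquad\text{for }\eta\in C_\Phi(R).
$$
\end{lemma}

\begin{proof}
Let $\eta\in C_\Phi(R)$, and let $\f$ be a face of dimension $j\ge1$. Let $h$ be
the least index such that $\lin(\f)\subseteq V_h$. Then $h>j$ unless
$\lin(\f)=V_j$. Fix a unit vector $u\in\lin(\f)$ with $\la u,u_h\ra\neq0$. For large
$R$,
$$
|\eta|_\f\ge|\la u,u_h\ra|\,|\eta_h|-\sum_{a<h}|\eta_a|\gtrsim|\eta_h|.
$$
Therefore
\begin{equation}\label{eq:proj}
|\eta|_\f=|\eta_j|\,(1+O(R^{-2}))\ \text{ if }\lin(\f)=V_j,\qquad
|\eta|_\f\gtrsim R|\eta_j|\ \text{ otherwise.}
\end{equation}
If $\eta$ also belonged to $C_{\Phi'}(R)$, with $V'_j\ne V_j$ for some $j$, we would
get $|\eta|_{V_j'}\gtrsim R|\eta|_{V_j}\gtrsim R^2|\eta|_{V'_j}>0$. This is impossible
for large $R$.

The divergence theorem on $\f$ gives
$$
I(\f)(\eta)=\frac1{2i\pi|\eta|_\f^2}\sum_\q\la\eta,\nu_\q\ra\,I(\q)(\eta),
$$
where $\q$ runs over the facets of $\f$ and $\nu_\q\in\lin(\f)$ is the outer unit
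normal. By iteration,
$$
I(\p)(\eta)=\frac1{(2i\pi)^d}\sum_F\e(\la\eta,\f_0\ra)
\prod_{j=1}^d\frac{\la\eta,\nu_j\ra}{|\eta|_{\f_j}^2}.
$$
By \eqref{eq:proj}, the product equals
$\epsilon(F)(1+O(R^{-2}))/(\eta_1\cdots\eta_d)$ if $F$ has direction $\Phi$.
Otherwise it is $O(R^{-1}|\eta_1\cdots\eta_d|^{-1})$, because
$|\la\eta,\nu_j\ra|\le|\eta|_{\f_j}$.
\end{proof}

\subsection{Lattice-free boxes}

For $\sigma\in\R^d$, let
$B_\Phi(\sigma)=\{\eta:|\eta_j|\le e^{\sigma_j}\text{ for all }j\}$ and
$$
\omega_\Phi(\sigma)=\min_{\gamma\in\Gamma\setminus\{0\}}\ \max_j\
(\log|\gamma_j|-\sigma_j).
$$
Thus $\omega_\Phi(\sigma)>r$ means that $e^rB_\Phi(\sigma)\cap\Gamma=\{0\}$. Such
first minima, taken along the flags of a polytope, were used by Skriganov
\cite{Skr} to bound the error in lattice point counting.

\begin{definition}
The \emph{margins} of $\sigma$ with respect to $\Phi$ are the $d+1$ numbers
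$$
\sigma_1,\quad\sigma_2-\sigma_1,\quad\dots,\quad\sigma_d-\sigma_{d-1},\quad
\omega_\Phi(\sigma).
$$
Let $\Sigma_\Phi(r)$ be the set of $\sigma$ whose margins all exceed $r$, and let
$\CV_\Phi(A)=\vol\Sigma_\Phi(0)$.
\end{definition}

\begin{lemma}\label{lem:margin}
\begin{enumerate}[\rm(i)]
\item The function $\omega_\Phi$ is non-increasing in each variable, and
$\omega_\Phi(\sigma+r\one)=\omega_\Phi(\sigma)-r$. It is $1$-Lipschitz for the
sup norm.
\item If $\omega_\Phi(\sigma)>0$, then $\sigma_1+\dots+\sigma_d<d\lambda$. In
particular $\Sigma_\Phi(0)\subset[0,d\lambda]^d$.
\item Fix $C>0$. The set of $\sigma\in[-C\lambda,C\lambda]^d$ having a margin in a
given interval of length $r$ has volume $O_C(r\lambda^{d-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. Part (ii) is Minkowski's theorem, since
$|\det A|\le t^d$. Part (iii) is clear for the first $d$ margins. For the last
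one, apply (i) on each line parallel to $\one$.
\end{proof}

The following lemma will show that lattice-free boxes hardly overlap in
$V/\Gamma$, whatever the lattice may be.

\begin{lemma}\label{lem:overlap}
Let $B,B'$ be convex bodies symmetric about $0$. Let $\rho\ge4$ be such that
$\rho B'\cap\Gamma=\{0\}$. Then
$$
\vol\Bigl(B\cap\bigcup_{\gamma\in\Gamma\setminus\{0\}}(\gamma+B')\Bigr)
\le\frac{2^{d+3}}\rho\vol B .
$$
\end{lemma}

\begin{proof}
If $B\subseteq\frac\rho2B'$, then $B+B'\subseteq\rho B'$ and the intersection is
empty. Otherwise some $v\in B$ has length $h>\rho/2$ for the norm with unit ball
$B'$. Let $E=\Gamma+B'$, and fix $y\in V$. For each $\gamma\in\Gamma$, the set of $r$
such that $y+rv\in\gamma+B'$ is an interval of length at most $2/h$. Two such
intervals are at distance at least $(\rho-2)/h\ge\rho/(2h)$. Hence
$$
\int_0^1[E](y+rv)\dd r\le\frac2h\Bigl(1+\frac{2h}\rho\Bigr)\le\frac8\rho .
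$$
Now integrate over $y\in2B$. As $B\subseteq2B+rv$ for $0\le r\le1$, the resulting
integral is at least $\vol(B\cap E)$.
\end{proof}

\section{Dyadic decomposition of a polytope}

We cut a polytope according to the logarithms of the distances to its facets. A
decomposition of this kind is used in \cite{HL,CHKM} to count the vertices of
integer hulls. We need a smooth version.

\subsection{The decomposition and a uniform bound}

Fix a smooth function $\chi\colon\R\to[0,1]$, equal to $1$ on $[-1,1]$ and
supported in $[-2,2]$. Let $\psi(r)=\chi(r)-\chi(er)$ for $r>0$, and $\psi(r)=0$
for $r\le0$. Then $\psi$ is smooth and vanishes outside $]e^{-1},e[$.

Let $\q$ be a full-dimensional polytope with $m$ facets. Let $\ell_i$ be the affine
function which vanishes on the $i$-th facet and has maximum $1$ on $\q$. Given an
integer $n_0\ge1$, we define, for $n\in\{0,\dots,n_0-1\}^m$,
$$
\phi_n=\prod_{i=1}^m\psi(e^{n_i}\ell_i),\qquad f=\sum_n\phi_n .
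$$
The sums telescope, so that
\begin{equation}\label{eq:f}
f=[\q]\prod_{i=1}^m\bigl(1-\chi(e^{n_0}\ell_i)\bigr).
\end{equation}
This construction commutes with affine maps.

\begin{lemma}\label{lem:arr}
Let $E$ be an affine subspace of dimension $r$, and let each $n_i$ be restricted to
an interval of length at most $L$, where $L\ge1$. Then only $O_{d,m}(L^r)$ of the
functions $\phi_n$ are not identically zero on $E$.
\end{lemma}

\begin{proof}
If $\phi_n(x)\ne0$, then $e^{-n_i-1}<\ell_i(x)<e^{-n_i+1}$ for all $i$. Consider the
$O(mL)$ hyperplanes $\ell_i=e^{-a}$, where $a$ is an integer within distance $1$ of
the range of $n_i$. They divide $E$ into $O_{d,m}(L^r)$ relatively open cells of all
dimensions. On each cell, at most two values of each $n_i$ are possible.
\end{proof}

Recall that if $\hat\mu$ is the Fourier transform of a complex measure on $\T^d$,
then
\begin{equation}\label{eq:mult}
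\CL(\hat\mu\,\phi)\le\|\mu\|\,\CL(\phi).
\end{equation}
If $\hat\mu$ has finite support, then $\CL(\hat\mu)=\|\mu\|$. The indicator function
of a coset of a subgroup of $\Z^d$ is such a transform, with $\|\mu\|=1$. So is
$k\mapsto h(\ell(k))$, for $h\in C_c^\infty(\R)$ and $\ell$ affine, with
$\|\mu\|\le\|\hat h\|_{L^1(\R)}$. In particular,
\begin{equation}\label{eq:bump}
\CL(\phi_n)\le\|\hat\psi\|_{L^1(\R)}^m .
\end{equation}

A bound as in part (i) below was proved in \cite{KLo}. We include the short
proof, since it also gives part (ii).

\begin{proposition}\label{prop:uniform}
Let $\q\subset\R^d$ be a polytope of dimension $r$, with at most $m$ facets and
diameter at most $R$, where $R\ge3$.
\begin{enumerate}[\rm(i)]
\item $\CL(\q)=O_{d,m}((\log R)^r)$.
\item If $r=d$ and $e^{n_0}>2^dd!\,R^d$, then
$\CL([\q]-f)=O_{d,m}((\log R)^{d-1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
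We use induction on $r$, the case $r=0$ being trivial.

Assume first that $r=d$. The convex set $\q\cap\{\ell_i\le2e^{-n_0}\}$ has width at
most $2e^{-n_0}R$, hence volume at most $2^de^{-n_0}R^d<1/d!$. So its lattice points
lie in a hyperplane $E_i$. By \eqref{eq:f}, $[\q]-f$ is a signed sum of the functions
$[\q]\prod_{i\in K}\chi(e^{n_0}\ell_i)$, where $\emptyset\ne K\subseteq\{1,\dots,m\}$.
On $\Z^d$, we can replace $[\q]$ in such a term by $[\q\cap E_i]$, for any $i\in K$.
Then \eqref{eq:mult} and the induction hypothesis give (ii). Taking $n_0$ minimal,
we deduce (i) from (ii), Lemma~\ref{lem:arr} and \eqref{eq:bump}.

Now let $r<d$. Let $E$ be the affine span of $\q$. We can assume that $E\cap\Z^d$ is
not empty, so it is a coset of a subgroup $G$. Choose a coordinate projection
$p\colon\R^d\to\R^r$ which is injective on $E$. Both $\T^d$ and $\T^r$ map onto the
dual group of $G$, preserving Haar measure. Therefore
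$$
\CL(\q)=\CL\bigl([p(\q)]\cdot[p(E\cap\Z^d)]\bigr)\le\CL(p(\q)),
$$
and $p(\q)$ is full-dimensional in $\R^r$.
\end{proof}

\subsection{The shape of the pieces}

From now on, $\ell_i$, $\phi_n$ and $f$ refer to the polytope $\p$, with
$n_0=\lceil(d+1)\lambda\rceil$. We discard the indices $n$ for which $\phi_n=0$. For a
flag of faces $F$, let $j(i)$ be the least $j\in\{0,\dots,d\}$ such that $\f_j$ is not
contained in the $i$-th facet. Every $j\in\{1,\dots,d\}$ occurs as some $j(i)$,
because $\f_{j-1}$ is the intersection of the facets which contain it.

\begin{lemma}\label{lem:shape}
To each $n$ we can attach a flag of faces $F(n)$, with direction $\Phi(n)$, and a
point $\sigma=\sigma(n)$, with
$0=\sigma_0\le\sigma_1\le\dots\le\sigma_d\lesssim\lambda$, such that the following
properties hold.
\begin{enumerate}[\rm(i)]
\item $n_i=\sigma_{j(i)}+O(1)$ for all $i$. Hence a unit cube of $\R^d$ contains
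$\sigma(n)$ for only $O(1)$ indices $n$.
\item On the support of $\phi_n$, we have
$|\la x-\f_0,u_j\ra|\lesssim e^{-\sigma_j}$ for $j=1,\dots,d$.
\item Let
$U_n=\{\eta:\bigl|\log|\eta_j|-\sigma_j\bigr|\le g\text{ for all }j\}$. Then
$$
\int_V|I(\phi_n)|\lesssim1,\qquad\int_{V\setminus U_n}|I(\phi_n)|\lesssim e^{-g}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point $z$ with $\phi_n(z)\ne0$. It lies in a simplex of the barycentric
subdivision of $\p$, which corresponds to a flag $F$. Write $z=\sum_j\mu_jb_j$ as a
convex combination of the barycenters $b_j$ of the faces $\f_j$. As $z$ is an interior
point, $\mu_d>0$. Put $\sigma_j=-\log(\mu_j+\dots+\mu_d)$. We have $\ell_i(b_j)=0$ for
$j<j(i)$ and $\ell_i(b_j)>0$ for $j\ge j(i)$. Thus
$e^{-n_i}\asymp\ell_i(z)\asymp e^{-\sigma_{j(i)}}$. This gives (i) and the bound
$\sigma_d\lesssim\lambda$.

Given $j\ge1$, choose $i$ with $j(i)=j$. Then
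$\ell_i(x)=\sum_{h\ge j}c_h\la x-\f_0,u_h\ra$ with $c_j\ne0$, and
$|\ell_i|\lesssim e^{-\sigma_j}$ on the support of $\phi_n$. Part (ii) follows by
descending induction on $j$.

The derivative of $e^{n_i}\ell_i$ along $u_j$ is zero if $j<j(i)$. If $j\ge j(i)$, it is
$O(e^{\sigma_{j(i)}})$, hence $O(e^{\sigma_j})$. So the function
$y\mapsto\phi_n(\f_0+\sum_je^{-\sigma_j}y_ju_j)$ has uniformly bounded support and
uniformly bounded derivatives of order at most $2d$. Consequently
$$
|I(\phi_n)(\eta)|\lesssim\prod_{j=1}^d\frac{e^{-\sigma_j}}{(1+e^{-\sigma_j}|\eta_j|)^2},
$$
which implies (iii).
\end{proof}

\subsection{Narrow pieces}

There are $O(\lambda^d)$ pieces. When $\omega_{\Phi(n)}(\sigma(n))$ is very negative, the
support of $\phi_n$ has small lattice width. We show that most of these pieces miss
the lattice altogether, for every value of the shift.

\begin{proposition}\label{prop:narrow}
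There are $O(\lambda^{d-1}\log\lambda)$ indices $n$ such that
$\omega_{\Phi(n)}(\sigma(n))\le-g$ and $\phi_n$ is not identically zero on
$A^{-1}(\Z^d-s)$.
\end{proposition}

\begin{proof}
We can fix the flag $F=F(n)$, with direction $\Phi$. Let $r$ run over the numbers
$g,2g,4g,\dots$ which do not exceed $\lambda$. The \emph{layer} of index $r$ is the set
where $-2r<\omega_\Phi\le-r$, except that the last layer is the whole set where
$\omega_\Phi\le-r$. There are $O(\log\lambda)$ layers, so it is enough to prove the bound
$O(\lambda^{d-1})$ for each of them.

Cover the range of the points $\sigma(n)$ by a grid of cubes of side $r/2$. Only
$O((\lambda/r)^{d-1})$ cubes meet the layer. This is obvious for the last layer. For
the others, these cubes lie in the set where $|\omega_\Phi|\le3r$, and we apply
Lemma~\ref{lem:margin}(iii).

Let $\sigma^0$ be the lowest corner of such a cube. Then $\omega_\Phi(\sigma^0)\le-r/2$,
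so some non-zero $\gamma\in\Gamma$ satisfies $|\gamma_j|\le e^{\sigma^0_j-r/2}$ for all
$j$. If $\sigma(n)$ is in the cube, Lemma~\ref{lem:shape}(ii) gives
$$
|\la\gamma,x-\f_0\ra|\le O(e^{-r/2})<\tfrac12
$$
on the support of $\phi_n$. The values of $\la\gamma,\cdot\ra$ on $A^{-1}(\Z^d-s)$ are
congruent modulo $\Z$. Hence all the points of $A^{-1}(\Z^d-s)$ in all these supports
lie in a single hyperplane. By Lemma~\ref{lem:shape}(i), each $n_i$ ranges over an
interval of length $O(r)$. So Lemma~\ref{lem:arr} leaves $O(r^{d-1})$ indices for each
cube.
\end{proof}

\section{Poisson formula. Asymptotics of the Lebesgue constant}

\begin{theorem}\label{th:main}
Let $\p\subset\R^d$ be a convex polytope with non-empty interior. As $t\to\infty$,
$$
\CL(s+A\p)=\frac1{\pi^d}\sum_\Phi M_\Phi\,\CV_\Phi(A)+o\bigl((\log t)^d\bigr),
$$
uniformly for $s\in\R^d$ and $A\in GL_d(\R)$ with $\|A\|\le t$. If $\p$ is of periodic
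type, the error term is $O((\log t)^{d-1}\log\log t)$.
\end{theorem}

We first replace the discrete generating function by a part of its Poisson
series. We then compute the norm of that part.

\subsection{Approximation of the discrete generating function}

For $h\in L^1(V)$, define a function on $\T^d$ by
$$
\Pi h(\xi)=|\det A|\sum_{\gamma\in\Z^d}\e(\la\xi+\gamma,s\ra)\,h\bigl(A^T(\xi+\gamma)\bigr).
$$
We have $\|\Pi h\|_1\le\|h\|_1$. Equality holds if $h$ vanishes outside a set which
injects into $V/\Gamma$. Write $\phi^\flat(y)=\phi(A^{-1}(y-s))$. For smooth $\phi$
with compact support, the Poisson formula says that
\begin{equation}\label{eq:poisson}
S(\phi^\flat)=\Pi\,I(\phi).
\end{equation}
This is \eqref{eq:poisson-intro} for a smooth weight, and it holds for every $s$.

The frequencies which we keep form the sets
$$
\Omega_\Phi=\{\,\eta:(\log|\eta_1|,\dots,\log|\eta_d|)\in\Sigma_\Phi(g)\,\},\qquad
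\Omega=\bigcup_\Phi\Omega_\Phi .
$$
As $\Omega_\Phi\subset C_\Phi(e^g)$, the union is disjoint. For the measure
$\mathrm dm_\Phi=\mathrm d\eta/|\eta_1\cdots\eta_d|$, Lemma~\ref{lem:margin} gives
\begin{equation}\label{eq:measure}
m_\Phi(\Omega_\Phi)=2^d\,\CV_\Phi(A)+O(g\lambda^{d-1})=O(\lambda^d).
\end{equation}
Also $|\eta_1\cdots\eta_d|\le t^d$ on $\Omega_\Phi$, so $\vol\Omega\lesssim t^d\lambda^d$.

\begin{proposition}\label{prop:approx}
$\bigl\|S(s+A\p)-\Pi\bigl([\Omega]\,I(\p)\bigr)\bigr\|_1\lesssim\lambda^{d-1}\log\lambda$.
\end{proposition}

\begin{proof}
Call $n$ \emph{marginal} if some margin of $\sigma(n)$ with respect to $\Phi(n)$ lies in
$[-4g,4g]$. By Lemmas \ref{lem:margin}(iii) and~\ref{lem:shape}(i), there are
$O(g\lambda^{d-1})$ marginal indices. For any other index, the first $d$ margins exceed
$4g$. We call it \emph{wide} if the last margin exceeds $4g$, and \emph{narrow} if it
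is less than $-4g$. Accordingly, write $f=f_{\rm mar}+f_{\rm wide}+f_{\rm nar}$.

Proposition~\ref{prop:uniform}(ii) applies to $s+A\p$, whose diameter is $O(t)$. It
gives $\CL(([\p]-f)^\flat)\lesssim\lambda^{d-1}$. By \eqref{eq:bump} and
Proposition~\ref{prop:narrow}, both $\CL(f_{\rm mar}^\flat)$ and $\CL(f_{\rm nar}^\flat)$
are $O(\lambda^{d-1}\log\lambda)$. In view of \eqref{eq:poisson}, it remains to bound the
norm in $L^1(V)$ of
\begin{multline*}
I(f_{\rm wide})-[\Omega]\,I(\p)=[V\setminus\Omega]\,I(f_{\rm wide})-[\Omega]\,I(f_{\rm nar})\\
-[\Omega]\,I(f_{\rm mar})-[\Omega]\,I([\p]-f).
\end{multline*}

If $n$ is wide, then $U_n\subset\Omega_{\Phi(n)}$. If $n$ is narrow, then $U_n$ is disjoint
from $\Omega_{\Phi(n)}$, by Lemma~\ref{lem:margin}(i). It is also disjoint from the other
sets $\Omega_\Phi$, since $U_n\subset C_{\Phi(n)}(e^g)$. So Lemma~\ref{lem:shape}(iii)
bounds the first two terms by $O(\lambda^de^{-g})$, and the third one by
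$O(g\lambda^{d-1})$. Finally, $\|[\p]-f\|_1\lesssim e^{-n_0}\le t^{-d-1}$ by \eqref{eq:f}.
Thus the last term has norm $O(t^{-d-1}\vol\Omega)=O(1)$.
\end{proof}

\subsection{Additivity of the norms}

\begin{proposition}\label{prop:additive}
$\bigl\|\Pi\bigl([\Omega]\,I(\p)\bigr)\bigr\|_1=\int_\Omega|I(\p)|+O(1)$.
\end{proposition}

\begin{proof}
Divide each $\Omega_\Phi$ into \emph{cells} by the conditions
$a_j-1<\log|\eta_j|\le a_j$, where $a\in\Z^d$. There are $O(\lambda^d)$ non-empty cells.
Such a cell is contained in the box $B=B_\Phi(a)$, and $\omega_\Phi(a)>g-1$, so that
$e^{g-1}B\cap\Gamma=\{0\}$. By Lemma~\ref{lem:stokes}, $|I(\p)|\lesssim1/\vol B$ on the
cell.

Let $\Omega'$ be the set of points of $\Omega$ which are congruent modulo $\Gamma$ to
another point of $\Omega$. Applying Lemma~\ref{lem:overlap} to every ordered pair of
cells, with $\rho=e^{g-1}$, we obtain
$$
\int_{\Omega'}|I(\p)|\lesssim\lambda^{2d}e^{-g}=1 .
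$$
The set $\Omega\setminus\Omega'$ injects into $V/\Gamma$, so $\Pi$ preserves the norm of
$[\Omega\setminus\Omega']\,I(\p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{prop:approx} and \ref{prop:additive}, Lemma~\ref{lem:stokes}
and \eqref{eq:measure},
$$
\CL(s+A\p)=\frac1{(2\pi)^d}\sum_\Phi\int_{\Omega_\Phi}|H_\Phi|\dd m_\Phi
+O(\lambda^{d-1}\log\lambda).
$$
Let $\delta>0$. Since $|H_\Phi|$ is uniformly almost periodic, there is a parallelepiped
$D$ such that the average of $|H_\Phi|$ over every translate of $D$ is within $\delta$ of
$M_\Phi$. If $\p$ is of periodic type, we take for $D$ a period cell, and $\delta=0$.

Tile $V$ by translates of $D$. We have $|\eta_j|>e^g$ on $\Omega_\Phi$. So, on a tile which
meets $\Omega_\Phi$, each $\log|\eta_j|$ varies by $O_D(e^{-g})$, and the density of
$m_\Phi$ varies by a factor $1+O_D(e^{-g})$. For large $t$, the tiles which meet both
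$\Omega_\Phi$ and its complement consist of points whose logarithmic coordinates lie in
$\Sigma_\Phi(g-1)\setminus\Sigma_\Phi(g+1)$. Their total measure is $O(\lambda^{d-1})$, by
Lemma~\ref{lem:margin}. Hence
$$
\int_{\Omega_\Phi}|H_\Phi|\dd m_\Phi=M_\Phi\,m_\Phi(\Omega_\Phi)+O(\delta\lambda^d)
+O_D(\lambda^{d-1}).
$$
We conclude by \eqref{eq:measure}.
\end{proof}

\section{Dilations of a fixed polytope}

In this section, $d\ge2$ and $A=t\,\mathrm{Id}$. We write $\CV_\Phi(t)$ for
$\CV_\Phi(A)$. Now $\omega_\Phi(\sigma)>0$ means that no non-zero $\gamma\in\Z^d$ satisfies
$|\gamma_j|\le e^{\sigma_j-\lambda}$ for all $j$. All the results remain true, with the same
proofs, for $s+t\p$ in place of $t\p$.

\subsection{Rational, generic and algebraic polytopes}

\begin{definition}
The polytope $\p$ is \emph{Diophantine} if, for every direction $\Phi$ and every
$\varepsilon>0$, there is $c>0$ such that
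$$
\prod_{j=1}^d|\gamma|_{V_j}\ge c\,|\gamma|^{-\varepsilon}
\qquad\text{for all }\gamma\in\Z^d\setminus\{0\}.
$$
\end{definition}

For algebraic polytopes we use the following consequence of the subspace theorem of
Schmidt and Faltings--W\"ustholz \cite{FW}; see \cite{BdS} for this formulation.
\emph{If $u_1,\dots,u_d$ is a basis of $\R^d$ with algebraic coordinates, then the limit}
\begin{equation}\label{eq:subspace}
w(\sigma)=\lim_{\lambda\to\infty}\frac1\lambda\,\min_{\gamma\in\Z^d\setminus\{0\}}\ \max_j\
\bigl(\log|\la\gamma,u_j\ra|-\lambda\sigma_j\bigr)
\end{equation}
\emph{exists for every $\sigma\in\R^d$.}

\begin{theorem}\label{th:dilation}
Let $\kappa(\p)=(\pi^dd!)^{-1}\sum_\Phi M_\Phi$ and $K(t)=\CL(t\p)/(\log t)^d$.
\begin{enumerate}[\rm(i)]
\item $\kappa(\p)\le\liminf K(t)\le\limsup K(t)\le\frac{d^d}{d!}\kappa(\p)$.
\item $K(t)\to\kappa(\p)$ if and only if every facet of $\p$ is parallel to a rational
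hyperplane.
\item $K(t)\to\frac{d^d}{d!}\kappa(\p)$ if and only if $\p$ is Diophantine. The polytope
$U\p$ is Diophantine for almost every rotation $U$.
\item If every facet of $\p$ has a normal vector with algebraic coordinates, then $K(t)$
converges.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak a$ be the cone $0<\sigma_1<\dots<\sigma_d$. The set $\Sigma_\Phi(0)$ contains
the part of $\mathfrak a$ where $\sigma_d<\lambda-\log\sqrt d$. It is contained in the part
$\Delta$ where $\sum_j\sigma_j<d\lambda$. Therefore
\begin{equation}\label{eq:bounds}
\frac{\lambda^d}{d!}-O(\lambda^{d-1})\le\CV_\Phi(t)\le\vol\Delta=\frac{(d\lambda)^d}{(d!)^2}.
\end{equation}
This proves (i). As all $M_\Phi$ are positive, $K(t)$ tends to one of the two bounds if and
only if every $\CV_\Phi(t)$ is asymptotic to the corresponding side of \eqref{eq:bounds}.

(ii) If $V_{d-1}$ is rational, a non-zero integer vector orthogonal to it shows that
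$\sigma_d\le\lambda+O(1)$ on $\Sigma_\Phi(0)$. Thus
\begin{equation}\label{eq:rational}
\CV_\Phi(t)=\lambda^d/d!+O(\lambda^{d-1}).
\end{equation}
Conversely, suppose that $\CV_\Phi(t)\sim\lambda^d/d!$. Let
$\sigma^*=(\frac\lambda4,\dots,\frac\lambda4,\frac{5\lambda}4)$. If $\omega_\Phi(\sigma^*)>0$,
then $\Sigma_\Phi(0)$ also contains the part of $\mathfrak a$ where $\sigma_{d-1}<\lambda/4$ and
$\lambda<\sigma_d<5\lambda/4$, whose volume is a fixed multiple of $\lambda^d$. This is excluded
for large $t$. So there are non-zero integer vectors $\gamma(t)$ with
$$
|\gamma(t)|_{V_{d-1}}\lesssim t^{-3/4},\qquad|\gamma(t)|\lesssim t^{1/4}.
$$
For $t\le t'\le2t$, the exterior product of $\gamma(t)$ and $\gamma(t')$ is integral and has
length $O(t^{-1/2})$, so it vanishes. Hence, for large $t$, all the $\gamma(t)$ are multiples
of one primitive vector. This vector is orthogonal to $V_{d-1}$.

(iii) Let $\sigma\in\Delta$ with $\omega_\Phi(\sigma)\le0$. Then some non-zero $\gamma\in\Z^d$
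satisfies
\begin{equation}\label{eq:product}
\prod_j|\gamma|_{V_j}\lesssim e^{\sigma_1+\dots+\sigma_d-d\lambda},\qquad|\gamma|\lesssim e^{d\lambda}.
\end{equation}
If $\p$ is Diophantine, it follows that
$\sum_j\sigma_j\ge(1-\varepsilon)d\lambda-O_\varepsilon(1)$ for every $\varepsilon>0$. So
$\CV_\Phi(t)\sim\vol\Delta$.

If $\p$ is not Diophantine, there are $\Phi$, $\varepsilon>0$ and arbitrarily long
$\gamma\in\Z^d$ such that $\prod_j|\gamma|_{V_j}\le|\gamma|^{-\varepsilon}$. For such a vector, put
$$
L=\log|\gamma|,\qquad\lambda=(d+\varepsilon)L,\qquad a_j=\max(\log|\gamma|_{V_j},-\lambda).
$$
Then $-\lambda\le a_1\le\dots\le a_d=L$ and $\sum_ja_j\le-\varepsilon L$. If $b\in\mathfrak a$ and
$\sum_jb_j<\varepsilon L$, the point $\lambda\one+a+b$ belongs to $\Delta$ but not to
$\Sigma_\Phi(0)$. These points fill a fixed proportion of $\Delta$, so $\CV_\Phi(t)$ is not
asymptotic to $\vol\Delta$.

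Next, the set of $\theta$ in the unit sphere with $|\theta_1\cdots\theta_d|<\delta$ has measure
$O(\delta\log^{d-2}(1/\delta))$ for small $\delta$. For a random rotation $U$, the vector
$U^T\gamma/|\gamma|$ is uniform on the sphere. Take
$\delta=|\gamma|^{-d}\log^{-d}(2+|\gamma|)$. The resulting probabilities have a finite sum over
$\gamma$. By the Borel--Cantelli lemma, for almost every $U$ there is $c>0$ such that
\begin{equation}\label{eq:ae}
\prod_j|\gamma|_{UV_j}\ge\prod_j|\la\gamma,Uu_j\ra|\ge c\,\log^{-d}(2+|\gamma|)
\end{equation}
for all $\Phi$ and all non-zero $\gamma\in\Z^d$. So $U\p$ is Diophantine.

(iv) The spaces $V_j$ are defined over the real algebraic numbers, hence the vectors $u_j$ have
algebraic coordinates. By \eqref{eq:subspace}, $\omega_\Phi(\lambda\sigma)/\lambda$ tends to
$1+w(\sigma)$. The function $w$ is continuous and $w(\sigma+r\one)=w(\sigma)-r$, so its level sets
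have measure zero. By dominated convergence on $[0,d]^d$,
$$
\CV_\Phi(t)/\lambda^d\to\vol\{\sigma\in\mathfrak a:w(\sigma)>-1\}.\qedhere
$$
\end{proof}

\begin{example}[Continuation of Example \ref{ex:basic}]
We have $\kappa(\p)=2(d+1)/\pi^{d+1}$ for a simplex and $\kappa(\p)=(4/\pi^2)^d$ for a
parallelepiped. Using \eqref{eq:ae} in \eqref{eq:product}, we get
$\CV_\Phi(t)=\vol\Delta+O(\lambda^{d-1}\log\lambda)$ for almost every rotation. Thus almost every
rotated cube $\p$ satisfies
$$
\CL(t\p)=\frac{d^d}{d!}\Bigl(\frac4{\pi^2}\Bigr)^d(\log t)^d
+O\bigl((\log t)^{d-1}\log\log t\bigr).
$$
In the plane, the constant is $32/\pi^4$, twice that of a square with rational slopes.
\end{example}

\subsection{Polygons}

When $d=2$, a direction $\Phi$ is given by the slope $\alpha$ of an edge, and we write $M_\alpha$
for $M_\Phi$. For $X\ge1$, let $q_\alpha(X)$ be the largest denominator not exceeding $X$ among
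the convergents of the continued fraction of $\alpha$. A vertical edge counts as rational, with
$q_\infty=1$. Put
$$
W_\alpha(t)=\int_1^t\log q_\alpha(X)\,\frac{\mathrm dX}X .
$$
If $\alpha$ is rational, then $W_\alpha(t)=O(\log t)$. An irrational $\alpha$, with denominators
$q_n$, has irrationality exponent $2$ exactly when $\log q_{n+1}\sim\log q_n$. In that case
$W_\alpha(t)\sim\frac12(\log t)^2$. This holds for almost all $\alpha$ and, by Roth's theorem, for
all algebraic irrationals.

\begin{theorem}\label{th:polygon}
Let $\p$ be a convex polygon. With $\alpha$ running over its distinct slopes,
$$
\CL(t\p)=\frac1{\pi^2}\sum_\alpha M_\alpha\Bigl(\frac{(\log t)^2}2+W_\alpha(t)\Bigr)
+o\bigl((\log t)^2\bigr).
$$
If $\p$ is of periodic type, the error term is $O(\log t\log\log t)$. The quotient
$\CL(t\p)/(\log t)^2$ converges if and only if each slope is rational or has irrationality
exponent $2$.
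\end{theorem}

\begin{proof}
For the formula, we must show that $\CV_\Phi(t)=\lambda^2/2+W_\alpha(t)+O(\lambda)$. In the rational
case this is \eqref{eq:rational}, so let $\alpha$ be irrational.

For $\gamma=(-p,q)$, the coordinate $\gamma_1$ is a non-zero multiple of $q\alpha-p$, and $\gamma_2$
is a non-zero multiple of $q$ plus a multiple of $q\alpha-p$. On the cone $\sigma_1<\sigma_2$, replacing
$(\gamma_1,\gamma_2)$ by $(q\alpha-p,q)$ therefore changes $\omega_\Phi$ by $O(1)$. It changes the area
by $O(\lambda)$.

Put $x=\lambda-\sigma_1$ and $y=\sigma_2-\lambda$. After this replacement, the region is defined by
$x<\lambda$, $x+y>0$, and the absence of non-zero integer solutions to
$$
|q\alpha-p|\le e^{-x},\qquad|q|\le e^y .
$$
The last condition says that $x>0$ and $y<\log Q(x)$, where $Q(x)$ is the least positive integer $q$
whose multiple $q\alpha$ is within $e^{-x}$ of $\Z$. So the area is
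$\int_0^\lambda(x+\log Q(x))\dd x$. Now $\operatorname{dist}(q_n\alpha,\Z)<1/q_{n+1}$, while
$\operatorname{dist}(q\alpha,\Z)>1/(2q_n)$ for $0<q<q_n$. Hence
$$
q_\alpha(e^x/2)\le Q(x)\le q_\alpha(e^x)\qquad\text{for }x\ge\log2,
$$
and the formula follows.

It shows that the condition on the slopes is sufficient. Conversely, let
$G(\lambda)=\sum_\alpha M_\alpha W_\alpha(e^\lambda)$ and assume that $G(\lambda)/\lambda^2\to c$. The
right derivative $G'(\lambda)=\sum_\alpha M_\alpha\log q_\alpha(e^\lambda)$ is non-decreasing, so
$G'(\lambda)/\lambda\to2c$. Hence the jump of $G'$ at $\lambda$ is $o(\lambda)$. For an irrational
slope $\alpha$, the jump at $\lambda=\log q_{n+1}$ is at least $M_\alpha(\log q_{n+1}-\log q_n)$.
Therefore $\log q_{n+1}\sim\log q_n$.
\end{proof}

\subsection{Sums of fractional parts}

We return to the norm \eqref{eq:J}. Its comparison with the Lebesgue constant of a triangle
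goes back to Podkorytov \cite{Pod86}, and we prove the version that we need.

\begin{corollary}\label{cor:J}
For every real $\alpha$,
$$
J_N(\alpha)=\frac4{\pi^3}\,W_\alpha(N)+O_\alpha(\log N\log\log N).
$$
In particular, $J_N(\alpha)\sim\frac2{\pi^3}(\log N)^2$ for every $\alpha$ of irrationality
exponent~$2$.
\end{corollary}

\begin{proof}
We can assume that $1\le\alpha<2$. Let $\lambda=\log N$, and let $\tri_\alpha$ be the triangle with
vertices $(0,0)$, $(1,0)$, $(1,\alpha)$. By Theorem~\ref{th:polygon},
\begin{equation}\label{eq:triangle}
\CL(N\tri_\alpha)-\CL(N\tri_1)=\frac4{\pi^3}W_\alpha(N)+O(\lambda\log\lambda).
\end{equation}
Put $D(x)=\sum_{k=0}^N\e(kx)$ and $E(x)=\sum_{k=0}^N\{\alpha k\}\e(kx)$, so that
$\|D\|_1\lesssim\lambda$ and $\|E\|_1=J_N(\alpha)$. For $|y|\le\frac12$ and $0\le u\le1$, let
$$
G_y(u)=\frac{\e((1-u)y)}{\e(y)-1}-\frac1{2i\pi y}+u .
$$
This function is smooth in $(u,y)$, and $G_y(0)=G_y(1)$. So the Fourier series of $G_y$ converges
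absolutely, uniformly in $y$. Summing first over the second coordinate, we find
\begin{multline*}
S(N\tri_\alpha)(x,y)=\frac{D(x+\alpha y)-D(x)}{2i\pi y}-E(x+\alpha y)\\
+\sum_{k=0}^NG_y(\{\alpha k\})\,\e(k(x+\alpha y))
+D(x)\Bigl(\frac1{2i\pi y}-\frac1{\e(y)-1}\Bigr).
\end{multline*}
As functions of $x$, the last two terms have $L^1$ norm $O(\lambda)$, uniformly in $y$. The first
term has norm $\alpha\rho(\alpha y)$, where
$$
\rho(y)=\frac{\|D(\cdot+y)-D\|_1}{2\pi|y|}\lesssim\frac\lambda{|y|}.
$$
We integrate separately over $|y|<1/\lambda$, where the second term contributes
$2J_N(\alpha)/\lambda$, and over $1/\lambda\le|y|\le\frac12$, where the first term contributes
$O(\lambda\log\lambda)$. This gives
$$
\CL(N\tri_\alpha)=\int_{|y|<1/\lambda}\rho(y)\dd y+\bigl(1+O(1/\lambda)\bigr)J_N(\alpha)
+O(\lambda\log\lambda).
$$
The left-hand side is $O(\lambda^2)$, hence so is $J_N(\alpha)$, and the factor $1+O(1/\lambda)$ can be
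dropped. The integral does not depend on $\alpha$, and $J_N(1)=0$. Subtracting the formula for
$\alpha=1$ and using \eqref{eq:triangle} completes the proof.
\end{proof}

\begin{remark}
For $d\ge3$, Theorem~\ref{th:main} shows that $\CL(t\p)/(\log t)^d$ converges exactly when
$\sum_\Phi M_\Phi\CV_\Phi(t)/(\log t)^d$ does. Outside the cases of Theorem~\ref{th:dilation}, we do
not reduce this condition to one on classical Diophantine exponents, as we did for polygons.
\end{remark}

\end{document}
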